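\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{prob}[thm]{Problem}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fn}{\mathfrak n}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
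\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Vm}{V^{\rm min}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Crown domains and the sharp Paley--Wiener theorem\\ for Harish-Chandra modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The analytic vectors of a Harish-Chandra module $V$ of a real reductive group
carry two filtrations. The space $\Vm_R$ is obtained by smearing $V$ with test
functions on a ball of radius $R$, and $V^\omega_r$ consists of the vectors whose
$K$-orbit maps extend to a complex tube of radius $r$. Gimperlein, Kr\"otz, Kuit
and Schlichtkrull asked for the optimal inclusions between these spaces, a problem
they left open even in real rank one. We solve it for every group and every module:
$\Vm_R\subseteq V^\omega_r$ if and only if $\sinh(r/\mu_-)\sinh(R/\mu_-)\le 1$, and
$V^\omega_r\subseteq \Vm_R$ if and only if $\sinh(r/\mu_+)\sinh(R/\mu_+)>1$.
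Here $V$ is infinite-dimensional, and $\mu_\mp$ are the smallest and the largest
length of an Euler element of an $\fsl_2$-subalgebra attached to the associated
variety of $V$. We also find the largest tube in $K_\C$ that moves a given ball
within the complex crown.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

One can ask two questions about a vector in a representation of a Lie group $G$.
How large a subset of $G$ is needed to produce it from a fixed space of vectors
by smearing with test functions? And how far does its orbit map extend into the
complex domain? Belti\c t\u a and Neeb \cite{BN25} answer a question of the first
kind in terms of the second, in order to construct nets of real subspaces. In
this paper we relate the two questions to settle an open problem on reductive groups.

Let $G$ be the group of real points of a connected reductive algebraic group over
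$\R$, let $\theta$ be a Cartan involution, $K=G^\theta$ and $\g=\fk\oplus\fp$. We fix
an $\Ad(G)$- and $\theta$-invariant symmetric bilinear form $\kappa$ on $\g$ for
which $\|x\|^2=-\kappa(\theta x,x)$ is positive definite, and put
\[ B_R:=\exp(\{x\in\fp:\|x\|\le R\})K,\qquad
   K_\C(r):=K\exp(\{iy: y\in\fk,\ \|y\|<r\}).\]
Let $V$ be a Harish-Chandra module with smooth globalization $(\pi,V^\infty)$.
Following \cite{GKKS22}, we consider, for $r,R>0$, two subspaces of $V^\infty$:
\begin{itemize}
\item $\Vm_R$ is the span of the vectors $\pi(f)v$, where $v\in V$ and $f$ belongs to
the space $C^\infty_R(G)$ of smooth functions supported in $B_R$.
\item $V^\omega_r$ is the space of all $u$ whose orbit map $k\mapsto\pi(k)u$ extends
holomorphically from $K$ to $K_\C(r)$.
\end{itemize}
The unions $\bigcup_R\Vm_R$ and $\bigcup_rV^\omega_r$ coincide. This is Schmid's
extension of the Helgason conjecture (\cite{Sch85,KS94}). The Paley--Wiener theorem
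of Gimperlein, Kr\"otz, Kuit and Schlichtkrull \cite[Prop.~1.1, Thm.~1.2]{GKKS22}
makes it quantitative. For suitable constants $c,C,R_0>0$, it asserts that
\begin{align}
 \Vm_R&\subseteq V^\omega_r &&\text{if } r<Ce^{-cR}
 &&\text{(geometric inclusion)},\label{eq:old1}\\
 V^\omega_r&\subseteq\Vm_R &&\text{if } R>R_0 \text{ and } (\log R)^2/R^2<cr
 &&\text{(analytic inclusion)}.\label{eq:old2}
\end{align}
There is an exponential gap between these bounds. In \cite[\S1]{GKKS22}, finding the
optimal ones is posed as an open problem, ``even for groups of rank $1$''. We know of
no later improvement.

The answer depends on the associated variety $\cN(V)\subseteq\fp_\C$, a cone of
nilpotent elements which is non-zero if and only if $\dim V=\infty$. Every nilpotent
$\xi\neq0$ belongs to an $\fsl_2$-triple $(2h,\xi,\xi')$. Then $[h,\xi]=\xi$, and $h$ is
an Euler element of this subalgebra. The number $\mu(\xi):=\kappa(h,h)^{1/2}$ depends
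only on the adjoint orbit of $\xi$. We put
\[ \mu_-:=\min\{\mu(\xi):0\ne\xi\in\cN(V)\},\qquad
   \mu_+:=\max\{\mu(\xi):0\ne\xi\in\cN(V)\},\]
and, for $\nu,R>0$,
\begin{equation}\label{eq:rho}
 \rho_\nu(R):=\nu\log\coth\frac{R}{2\nu}=\int_R^\infty\frac{ds}{\sinh(s/\nu)}.
\end{equation}
Thus $r=\rho_\nu(R)$ means that $\sinh(r/\nu)\sinh(R/\nu)=1$. Our main result
(Theorem~\ref{thm:main}) is that, for $\dim V=\infty$,
\[ \Vm_R\subseteq V^\omega_r\iff r\le\rho_{\mu_-}(R),\qquad\qquad
   V^\omega_r\subseteq\Vm_R\iff r>\rho_{\mu_+}(R).\]
As $r\to0$, the radius required by \eqref{eq:old2} is of order $r^{-1/2}\log(1/r)$.
The true threshold is $\mu_+\log(2\mu_+/r)+o(1)$.

Our plan is as follows. A smeared subspace is tested against
another vector, and the resulting matrix coefficient is controlled by extending orbit
maps holomorphically to a crown domain. This resembles how the Reeh--Schlieder property is
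proved in \cite[\S2.3]{BN25}. How far such an extension can go is decided on
subalgebras with $[h,\xi]=\xi$ (cf.\ \cite[\S3]{BN25}). In our situation this leads to
\eqref{eq:rho}. The $\fsl_2$-subalgebra of $\xi$ defines a hyperbolic disc in $G/K$, whose
crown is a bidisc. A point at distance $R$ from the origin has the form $(z,\bar z)$
with $|z|=\tanh(R/2\mu(\xi))$. The complex flow $(e^sz,e^{-s}\bar z)$ of $h$ leaves the
bidisc when $\|sh\|=\rho_{\mu(\xi)}(R)$.

To show that these discs decide the problem, we need a quantitative Reeh--Schlieder
property. Holomorphic extension gives the size of a matrix coefficient on small balls,
and two monotonicity formulas carry this information to balls of any radius
(Theorem~\ref{thm:mono}). Their proof uses weighted estimates of Agmon and Carleman
type (\cite[Ch.~28]{Ho85}, \cite{Zw12}), and the second formula is an analog of the
monotonicity of Almgren's frequency (\cite{GL86}). The associated variety enters through a
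moment map inequality of Ness \cite{Ne84} (see also \cite{SV99}). Weaker lower bounds for
matrix coefficients, on balls that grow with the $K$-type, appear in \cite{BK14}.
We use \eqref{eq:old2} as an input, but only in the qualitative form that every
$V^\omega_r$ lies in some $\Vm_R$. So we do not give a new proof of Schmid's identity.

The {\bf paper is organized} as follows. Section~\ref{sec:1} relates $\mu_\pm$ to the
$K$-types of $V$. Section~\ref{sec:2} treats holomorphic extensions of orbit maps and
the differential equations of matrix coefficients. The monotonicity formulas are proved
in Section~\ref{sec:3} and the main theorem in Section~\ref{sec:4}. In
Section~\ref{sec:5} we evaluate the constants in terms of roots and answer a second
question from \cite{GKKS22}, on the geometry of the crown. Section~\ref{sec:6} lists
some open problems.

\medskip\noindent{\bf Notation:}
\begin{itemize}
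\item Scalar products are antilinear in the first argument. On $\g_\C$ we use
$\la x,y\ra=-\kappa(\theta\bar x,y)$.
\item For $\tau\in\widehat K$, we write $|\tau|$ for the length of a highest weight,
$V[\tau]$ for the isotypic component, and $P_\tau$ for the projection onto it. The
Casimir operator $-\sum_a y_a^2$, where $(y_a)$ is an orthonormal basis of $\fk$, acts
on $\tau$ by a scalar $c_\tau$ with $|\tau|^2\le c_\tau\le|\tau|^2+C|\tau|$. Both
$\dim\tau$ and the number of $K$-types of given maximal length grow polynomially.
\item We assume that $\dim V=\infty$; otherwise $\Vm_R=V^\omega_r=V$. We fix a finite sum
$V_0$ of isotypic components that generates $V$, and put $V_j:=\cU_j(\g_\C)V_0$.
\item Via $\kappa$, we identify $S(\fp_\C)$ with the polynomials on $\fp_\C$. The graded
$S(\fp_\C)$-module $\gr V=\bigoplus_j V_j/V_{j-1}$ is generated by $V_0$, and $\cN(V)$ is
the zero set of its annihilator. It is a closed $K_\C$-invariant cone of nilpotent
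elements (\cite{Vo91}).
\end{itemize}

\section{Nilpotent elements and $K$-types}\label{sec:1}

\subsection{The moment map}

The invariance of $\kappa$ gives
\begin{equation}\label{eq:moment}
 \la\xi,[y,\xi]\ra=\kappa(y,[\xi,\bar\xi])\qquad\text{for } \xi\in\fp_\C,\ y\in\fk_\C .
\end{equation}

\begin{defn}
A {\it Cayley pair} $(h,E)$ consists of $h\in i\fk$ and $0\ne E\in\fp_\C$ with
$[h,E]=E$ and $[E,\bar E]=2h$.
\end{defn}

For such a pair, $\mu(E)=\|h\|$, and \eqref{eq:moment} yields $\|E\|^2=2\|h\|^2$. Every
non-zero nilpotent $K_\C$-orbit in $\fp_\C$ contains the element $E$ of a Cayley pair
(\cite{KR71,Se87}). The next lemma is well known (\cite{Ne84,SV99}).

\begin{lem}\label{lem:ness}
For a non-zero nilpotent element $\xi=X+iY$ with $X,Y\in\fp$, the following hold:
\begin{enumerate}[\rm(a)]
\item $\|[\xi,\bar\xi]\|\ge\|\xi\|^2/\mu(\xi)$, with equality if $\xi$ belongs to a Cayley pair.
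\item $X\perp Y$, $\|X\|=\|Y\|$ and $\|[X,Y]\|\ge\|X\|\,\|Y\|/\mu(\xi)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $(h,E)$ be a Cayley pair with $\xi\in\Ad(K_\C)E$. We have $K_\C=KQ$, where $Q$ is
the connected parabolic subgroup defined by the non-negative eigenvalues of $\ad h$.
After conjugation by $K$, we may therefore assume that $\xi$ lies in the sum of the
$\ad h$-eigenspaces with eigenvalues $\ge1$. Then
$\|\xi\|^2\le\la\xi,[h,\xi]\ra\le\|h\|\,\|[\xi,\bar\xi]\|$ by \eqref{eq:moment}. For
$\xi=E$, both sides equal $2\|h\|^2$.

(b) follows from (a), $\kappa(\xi,\xi)=0$ and $[\xi,\bar\xi]=-2i[X,Y]$.
\end{proof}

\subsection{Extremal $K$-types}

\begin{prop}\label{prop:types}
There is a constant $C$ for which the following assertions hold:
\begin{enumerate}[\rm(a)]
\item Every $K$-type $\tau$ of $V_j$ satisfies $|\tau|\le j/\mu_-+C$.
\item There exist a Cayley pair $(h,E)$ with $\|h\|=\mu_-$ and an $h$-eigenvector
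$v\in V_0$ such that $E^jv\ne0$ for all $j$.
\item For every $j$, the quotient $V_j/V_{j-1}$ contains a $K$-type $\tau_j$ with
$|\tau_j|\le j/\mu_++C$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\ft\subseteq\fk$ be maximal abelian. We identify weights with elements of $i\ft$ and
write $\xi=\sum_\gamma\xi_\gamma$ for the weight decomposition in $\fp_\C$. Let $\beta$
have maximal length among all weights that occur in elements of $\cN(V)$. We claim that
\begin{equation}\label{eq:beta}
\|\beta\|=1/\mu_- .
\end{equation}
If $0\neq\xi\in\cN(V)$, then after conjugation by $K$ we have $[\xi,\bar\xi]\in i\ft$. By
\eqref{eq:moment}, this element equals $\sum_\gamma\|\xi_\gamma\|^2\gamma$, so that
$\|[\xi,\bar\xi]\|\le\|\beta\|\|\xi\|^2$. Lemma~\ref{lem:ness}(a) now gives
$\|\beta\|\ge1/\mu_->0$. Conversely, choose $\xi\in\cN(V)$ with $\xi_\beta\ne0$. Then
\[ \xi_\beta=\lim_{s\to\infty}e^{-s\|\beta\|^2}e^{s\ad\beta}\xi\in\cN(V).\]
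The element $[\xi_\beta,\overline{\xi_\beta}]\in i\fk$ commutes with $\ft$, hence equals
$\|\xi_\beta\|^2\beta$. So $h':=\beta/\|\beta\|^2$ and a multiple $E'$ of $\xi_\beta$ form
a Cayley pair with $\mu(E')=1/\|\beta\|$. This proves \eqref{eq:beta}.

(a) A weight vector in $\fp_\C$ whose weight is longer than $\beta$ vanishes on $\cN(V)$,
hence acts nilpotently on $\gr V$. So $V_j/V_{j-1}$ is spanned by vectors
$x_1\cdots x_jv$, where $v\in V_0$ and the $x_i\in\fp_\C$ are weight vectors, and the number
of $x_i$ with weight longer than $\beta$ is bounded. Its weights therefore have length at
most $j\|\beta\|+C$.

(b) Put $(h,E):=(-h',\overline{E'})$. This is a Cayley pair. As $\kappa(E,E')\neq0$, the
element $E$ does not act nilpotently on $\gr V$. So some vector in an $h$-eigenbasis of $V_0$
is not annihilated by any power of $E$.

(c) Let $(h,E)$ now be a Cayley pair with $E\in\cN(V)$ and $\mu(E)=\mu_+$. Since $E$ lies in
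the support of $\gr V$, there is a linear functional $\ell\ne0$ on $\gr V$ with
$\ell(qv)=q(E)\ell(v)$ for all $q\in S(\fp_\C)$ and $v\in\gr V$. Its restriction $\ell_0$ to $V_0$
is non-zero. The surjection $\fp_\C^{\otimes j}\otimes V_0\to V_j/V_{j-1}$ dualizes to a
$K$-equivariant embedding
\[(V_j/V_{j-1})^*\hookrightarrow\fp_\C^{\otimes j}\otimes V_0^*,\]
whose range contains $\eta:=E^{\otimes j}\otimes\ell_0$. By \eqref{eq:moment} and
Lemma~\ref{lem:ness}(a),
\[ \frac{\sum_a\|y_a\eta\|^2}{\|\eta\|^2}
 =j(j-1)\sum_a\frac{|\la E,[y_a,E]\ra|^2}{\|E\|^4}+O(j+1)=\frac{j^2}{\mu_+^2}+O(j+1).\]
The left hand side is an average of the numbers $c_\tau\ge|\tau|^2$ over $K$-types of
$(V_j/V_{j-1})^*$. Dual $K$-types have the same length, so (c) follows.
\end{proof}

\section{Orbit maps and matrix coefficients}\label{sec:2}

By Casselman's theorem, $V$ embeds into a representation induced from a
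finite-dimensional representation $F$ of a minimal parabolic subgroup
(\cite[\S4.2]{Wa88}). We use the compact picture and write $\cH$ for the closure of $V$ in
$L^2(K,F)$. It is a Hilbert representation of $G$ on which $K$ acts unitarily. Its space
of $K$-finite vectors is $V$, and $\cH^\infty=V^\infty$.

For $w\in V$, we define $m_w\colon G\to V_0^*$ and $f_w\colon\fp\to V_0^*$ by
\[ m_w(g)(v):=\la w,\pi(g)v\ra,\qquad f_w(x):=m_w(\exp x),\]
and we put
\[ M_w(R):=\max_{g\in B_R}\|m_w(g)\|=\max_{\|x\|\le R}\|f_w(x)\|.\]
Then $M_w(R)\le C_R\|w\|$. Since $V_0$ generates $V$, we have $M_w(R)>0$ for $w\neq0$.

\subsection{Holomorphic extension}

The orbit maps of $K$-finite vectors extend holomorphically to the crown domain of $G$
(\cite{KSt04}). We need only the part of this extension near the identity, which exists
because these vectors are analytic. So there are $\delta_0,C_0>0$ such that, for $v\in V_0$,
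the map
\begin{equation}\label{eq:ext}
 U^v(x):=\sum_{n=0}^\infty\frac{x^nv}{n!}\in\cH
\end{equation}
is holomorphic near the ball $\{x\in\fp_\C:\|x\|\le\delta_0\}$, is bounded there by
$C_0\|v\|$, and equals $\pi(\exp x)v$ for real $x$.

\begin{lem}\label{lem:schwarz}
If $w\perp V_{j-1}$ and $t\le\delta_0$, then $M_w(t)\le C_0(t/\delta_0)^j\|w\|$.
\end{lem}

\begin{proof}
For a unit vector $X\in\fp$, the function $z\mapsto\la w,U^v(zX)\ra$ has a zero of order at
least $j$ at $0$. Apply the Schwarz lemma on $|z|\le\delta_0$.
\end{proof}

The next lemma says that, in the direction of $E$, the orbit map does not extend beyond
the bidisc described in the introduction.

\begin{lem}\label{lem:radius}
For $(h,E)$ and $v$ as in Proposition~{\rm\ref{prop:types}(b)}, we have
\[\liminf_{j\to\infty}\big(\|E^jv\|/j!\big)^{1/j}\ge1.\]
\end{lem}

\begin{proof}
On $C^\infty(K,F)$, each $x\in\g$ acts as the sum of a real vector field and a smooth
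matrix-valued function. So the formal adjoint of $E$ is $E^*=-\bar E+b$ with a smooth
matrix-valued function $b$. Therefore $[E^*,E]=2h+[b,E]$, and $[b,E]$ is bounded.

Put $v_j:=E^jv$ and $a_j:=\|v_{j+1}\|/\|v_j\|>0$. From $\la E^*v_j,v_{j-1}\ra=\|v_j\|^2$ we get
$\|E^*v_j\|\ge a_{j-1}\|v_j\|$. As $h$ acts on $v_j$ by $j+O(1)$, it follows that
\[ a_j^2=\frac{\|E^*v_j\|^2+\la v_j,[E^*,E]v_j\ra}{\|v_j\|^2}\ge a_{j-1}^2+2j-C.\]
Summation gives $a_j^2\ge j^2-Cj$, and this implies the assertion.
\end{proof}

\subsection{Differential equations}

We identify the Riemannian symmetric space $Z=G/K$ with $\fp$ by $x\mapsto\exp(x)K$, so
that $\|x\|$ is the distance from the base point. We identify the tangent and cotangent
spaces at $x$ with $\fp$ by translation with $\exp x$. Write $x=sX$ with $s>0$ and $\|X\|=1$.
The gradient of the distance at $x$ is $X$. The Jacobi equation shows that its Hessian is
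\begin{equation}\label{eq:hess}
 Y\mapsto\la Y,\ad X\coth(s\ad X)Y\ra\qquad\text{for } Y\perp X,
\end{equation}
where $\lambda\coth(s\lambda)$ means $1/s$ for $\lambda=0$. The vector field of $y\in\fk$ has at
$x$ the value
\begin{equation}\label{eq:kill}
 \big(e^{-s\ad X}y\big)_\fp=-\sinh(s\ad X)y .
\end{equation}
We compute principal symbols by substituting a covector $\xi\in\fp_\C$ for the gradient.

\begin{lem}\label{lem:pde}
There are matrix differential operators on $\fp$ with smooth coefficients, independent of $w$,
with the following properties:
\begin{enumerate}[\rm(a)]
\item For each homogeneous $q\in S(\fp_\C)$ annihilating $\gr V$, we have $D_qf_w=0$, where
$D_q$ has the scalar principal symbol $q(\xi)$.
\item $\Delta f_w=Lf_w$, where $\Delta$ is the Laplace--Beltrami operator of $Z$, applied
componentwise, and $L$ has order at most $1$.
\item $D_Kf_w=c_\tau f_w$ for $w\in V[\tau]$. The principal symbol of $D_K$ is scalar. At the
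point $sX$ and the covector $cX+iY$, with $c\in\R$ and $Y\in\fp$, it equals
$\|\sinh(s\ad X)Y\|^2$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $m_w(\exp(x)k)=f_w(x)\circ\pi(k)$. In the coordinates $(x,k)$, derivatives in $k$
therefore act on $f_w$ by matrices. So a differential operator on $G$ induces one on $f_w$, whose
principal symbol is the restriction of the original one to covectors pulled back from $Z$.

(a) Let $u\in\cU_d(\g_\C)$ be the symmetrization of $q$, and let $(v_i)$ be a basis of $V_0$.
Then $uv_i=\sum_lu_{il}v_l$ with $u_{il}\in\cU_{d-1}(\g_\C)$. Applying $\la w,\pi(g)\,\cdot\,\ra$
gives a left invariant system for $m_w$ with principal part $u$.

(b) The Casimir element of $\g$ preserves $V_0$. Hence (a) applies to $q(\xi)=\kappa(\xi,\xi)$.

(c) Since $m_w(k^{-1}g)=m_{\pi(k)w}(g)$, the Casimir operator of $\fk$, acting from the left,
multiplies $m_w$ by $c_\tau$. The formula for the symbol follows from \eqref{eq:kill}, because
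$\ad X$ is symmetric and annihilates $X$.
\end{proof}

By (b), the functions $f_w$ satisfy interior elliptic estimates with constants independent
of $w$. On a compact subset of a bounded open set, each derivative of $f_w$ is bounded by a
multiple of the $L^2$-norm of $f_w$ on the open set.

\section{Growth of matrix coefficients}\label{sec:3}

\begin{defn}
A {\it test sequence} is a sequence of unit vectors $w_k\in V[\tau_k]$ with $|\tau_k|\to\infty$.
Its {\it growth function} is
\[ \sigma(t):=\limsup_{k\to\infty}\frac{\log M_{w_k}(t)}{|\tau_k|}\in[-\infty,0],\qquad t>0.\]
The sequence has {\it order at least $\nu$} if there are integers $j_k$ with $w_k\perp V_{j_k-1}$
and $\liminf_k j_k/|\tau_k|\ge\nu$.
\end{defn}

By Proposition~\ref{prop:types}(a), every test sequence has order at least $\mu_-$. For a
sequence of order at least $\nu$, Lemma~\ref{lem:schwarz} gives
\begin{equation}\label{eq:small}
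 \sigma(t)\le\nu\log(t/\delta_0)\qquad\text{for } t<\delta_0 .
\end{equation}

\subsection{A maximum principle}

\begin{prop}\label{prop:max}
Let $\sigma$ be the growth function of a test sequence, and let $\phi\in C^\infty((0,\infty),\R)$
satisfy $\phi'>0$. Suppose that
\begin{equation}\label{eq:bump}
 (\sigma-\phi)(t)>\max\{(\sigma-\phi)(a),(\sigma-\phi)(b)\}\quad\text{for some } 0<a<t<b.
\end{equation}
Then there exist $s>0$ and a finitely supported probability measure $\gamma$ on $[0,\infty)$
such that
\begin{enumerate}[\rm(i)]
\item $\int\lambda^2\,d\gamma(\lambda)\ge\mu_+^{-2}$,
\item $\int\sinh^2(s\lambda)\,d\gamma(\lambda)=\phi'(s)^{-2}$,
\item $\phi''(s)+\phi'(s)\int\lambda\coth(s\lambda)\,d\gamma(\lambda)\ge0$.
\end{enumerate}
\end{prop}

\begin{proof}
We write $\hbar:=|\tau_k|^{-1}$, $f:=f_{w_k}$ and $M:=M_{w_k}$, and we regard $\phi$ as a radial
function on $Z$. The $L^2$-norms refer to the Riemannian measure.

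{\bf Step 1: Localization.} By \eqref{eq:bump}, there are $c\in\R$ and $\varepsilon>0$ such that,
along a subsequence,
\[ M(a)\le e^{(\phi(a)+c)/\hbar},\qquad M(b)\le e^{(\phi(b)+c)/\hbar},\qquad
   M(t)\ge e^{(\phi(t)+c+4\varepsilon)/\hbar}.\]
Choose $\delta>0$ with $2\delta<\min(a,b-t)$, so small that $\phi$ varies by at most $\varepsilon$
on each of the intervals $[a-2\delta,a]$, $[t,t+\delta]$ and $[b-\delta,b]$. Let $\chi$ be a smooth
function with compact support in $\{a-2\delta<\|x\|<b\}$ which equals $1$ on
$\{a-\delta\le\|x\|\le b-\delta\}$.

Since $M(t)>M(a)$, the value $M(t)$ is attained at a point $x_k$ with $a<\|x_k\|\le t$. On the
$\delta$-ball in $\fp$ around $x_k$, we have $\chi=1$ and $\phi\le\phi(t)+\varepsilon$. The interior
estimate on this ball gives
\[ \|\chi e^{-\phi/\hbar}f\|_2\ge C^{-1}e^{(c+3\varepsilon)/\hbar}.\]
On the support of $d\chi$, the interior estimates bound the derivatives of $f$ by multiples of
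$M(a)$ on the inner part and of $M(b)$ on the outer part. So every derivative of
$e^{-\phi/\hbar}f$ is $O(e^{(c+2\varepsilon)/\hbar})$ there. We put
\[ u:=\chi e^{-\phi/\hbar}f\big/\|\chi e^{-\phi/\hbar}f\|_2 .\]
Let $D$ be one of the operators $D_q$, $\Delta-L$ or $D_K-c_{\tau_k}$ from Lemma~\ref{lem:pde}, and
let $d$ be its order. As $Df=0$, only derivatives of $\chi$ contribute to $D(\chi f)$, and we obtain
\begin{equation}\label{eq:quasi}
 e^{-\phi/\hbar}\,\hbar^dD\,e^{\phi/\hbar}u=O(e^{-\varepsilon/\hbar})
 \quad\text{in every Sobolev norm}.
\end{equation}

{\bf Step 2: The limit measure.} For $D=\Delta-L$, the equation \eqref{eq:quasi} expresses
$\hbar^2\Delta u$ through $u$ and $\hbar\nabla u$, up to a negligible error. By ellipticity, all
$(\hbar\partial)^\alpha u$ are bounded in $L^2$. The supports lie in a fixed compact set. So a
subsequence has a semiclassical defect measure $\omega$ (\cite[Ch.~5]{Zw12}), which is a
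probability measure on $T^*Z$. This means that $\la u,Au\ra\to\int p\,d\omega$ for every
semiclassical differential operator $A$ with scalar principal symbol $p$. In particular,
$Au\to0$ implies that $p$ vanishes on the support of $\omega$.

Conjugation by $e^{\phi/\hbar}$ replaces $\hbar\nabla$ by $\hbar\nabla+\nabla\phi$, whose symbol
at $(sX,Y)\in T^*Z$ is $\phi'(s)X+iY$. Since $\hbar^2c_{\tau_k}\to1$, it follows from
\eqref{eq:quasi} and Lemma~\ref{lem:pde} that
\begin{equation}\label{eq:char}
 \phi'(s)X+iY\in\cN(V)\quad\text{ and }\quad\|\sinh(s\ad X)Y\|=1
\end{equation}
on the support of $\omega$.

{\bf Step 3: The commutator.} Write $e^{-\phi/\hbar}\hbar^2\Delta e^{\phi/\hbar}=S+A$ with
\[ S=\hbar^2\Delta+\|\nabla\phi\|^2,\qquad A=\hbar(2\nabla\phi\cdot\nabla+\Delta\phi).\]
Then $S$ is symmetric and $A$ is skew-symmetric. As $L$ has order at most $1$,
\eqref{eq:quasi} gives $\|(S+A)u\|_2=O(\hbar)$. Hence
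\[ \la u,[S,A]u\ra=\|(S+A)u\|_2^2-\|Su\|_2^2-\|Au\|_2^2\le C\hbar^2 .\]
The operator $\hbar^{-1}[S,A]$ has the principal symbol
$-4\Hess\phi(Y,Y)-4\Hess\phi(\nabla\phi,\nabla\phi)$. So the integral of this function against
$\omega$ is at most $0$, and there is a point $(sX,Y)$ satisfying \eqref{eq:char} and
\begin{equation}\label{eq:levi}
 \Hess\phi(\nabla\phi,\nabla\phi)+\Hess\phi(Y,Y)\ge0 .
\end{equation}

By Lemma~\ref{lem:ness}(b), we have $Y\perp X$, $\|Y\|=\phi'(s)$ and $\|[X,Y]\|\ge\|Y\|/\mu_+$. Let
$\gamma$ be the spectral measure of $|\ad X|$ in the unit vector $Y/\|Y\|$. The last inequality is
(i), and the second relation in \eqref{eq:char} is (ii). Dividing \eqref{eq:levi} by $\phi'(s)^2$
and using \eqref{eq:hess}, we get (iii).
\end{proof}

\subsection{Two monotonicity formulas}

\begin{thm}\label{thm:mono}
For the growth function $\sigma$ of a test sequence, the following assertions hold:
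\begin{enumerate}[\rm(a)]
\item The function $\sigma+\rho_{\mu_+}$ is non-increasing.
\item If the sequence has order at least $\nu>0$, then $\sigma+\rho_\nu$ is non-decreasing. In
particular, $\sigma\le-\rho_\nu$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) For $\varepsilon>0$, let $\phi(s):=\varepsilon s-\rho_{\mu_+}(s)$, so that
$\phi'(s)>1/\sinh(s/\mu_+)$. The function $y\mapsto\sinh^2(s\sqrt y)$ is convex and increasing,
because its Taylor coefficients are non-negative. By Jensen's inequality, (i) and (ii) in
Proposition~\ref{prop:max} would imply $\phi'(s)^{-2}\ge\sinh^2(s/\mu_+)$, which is false. So
\eqref{eq:bump} never holds. As $\sigma\le0$, we have $(\sigma-\phi)(b)\to-\infty$ for $b\to\infty$.
Hence $(\sigma-\phi)(t)\le(\sigma-\phi)(a)$ for $a<t$. Now let $\varepsilon\to0$.

(b) With $y=\sinh^2x$, we have
\[ x\coth x=\int_0^1\frac{dp}{1-p^2\tanh^2x}=\int_0^1\frac{1+y}{1+(1-p^2)y}\,dp .\]
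Each integrand is concave in $y\ge0$. So $x\coth x$ is a concave function of $\sinh^2x$.

For $0<\nu'<\nu$ and $\varepsilon>0$, put $\psi(s):=s/\nu'+\varepsilon s^2$ and choose $\phi$ with
$\phi'=1/\sinh\psi$. If $s$ and $\gamma$ satisfy (ii), then Jensen's inequality yields
\[\int s\lambda\coth(s\lambda)\,d\gamma(\lambda)\le\psi(s)\coth\psi(s).\]
Since $\phi''=-\phi'\psi'\coth\psi$, the left hand side of (iii) is at most
\[ \phi'(s)\coth\psi(s)\,\Big(\frac{\psi(s)}{s}-\psi'(s)\Big)
   =-\varepsilon s\,\phi'(s)\coth\psi(s)<0 .\]
So again \eqref{eq:bump} never holds. For $a\to0$ we have $\phi(a)=\nu'\log a+O(1)$, and
\eqref{eq:small} shows that $(\sigma-\phi)(a)\to-\infty$. We conclude that
\[ \sigma(t)\le\sigma(b)-\int_t^b\frac{ds}{\sinh\psi(s)}\qquad\text{for } t<b.\]
Letting $\varepsilon\to0$ and $\nu'\to\nu$, we obtain $(\sigma+\rho_\nu)(t)\le(\sigma+\rho_\nu)(b)$.
The last assertion follows for $b\to\infty$.
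\end{proof}

\section{The Paley--Wiener theorem}\label{sec:4}

By \cite[Lemma~4.2]{GKKS22}, $V^\omega_r$ is the Fr\'echet space of all $u\in V^\infty$ with
\[ p_{r'}(u):=\sum_\tau e^{r'|\tau|}\|P_\tau u\|<\infty\qquad\text{for all } r'<r .\]
The space $\Vm_R$ is a Fr\'echet space as a quotient of $C^\infty_R(G)\otimes V_0$. Both embed
continuously into $\cH$. By the Closed Graph Theorem, any inclusion between them is continuous.

\subsection{From inclusions to decay rates}

We define the slowest and the fastest rate of decay by
\[ d_-(R):=\inf_\sigma\,(-\sigma(R)),\qquad d_+(R):=\sup_\sigma\,(-\sigma(R)),\]
where $\sigma$ runs through the growth functions of all test sequences. Consider the estimates
\begin{align}
 M_w(R)&\le Ce^{-r|\tau|}\|w\|,\label{eq:upper}\\
 M_w(R)&\ge C^{-1}e^{-r|\tau|}\|w\|,\label{eq:lower}
\end{align}
for all $\tau$ and $w\in V[\tau]$, with $C$ independent of both. The first holds if $r<d_-(R)$, and
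the second if $r>d_+(R)$. Indeed, $M_w(R)$ is a norm on each finite-dimensional space $V[\tau]$, so
a failure would produce a test sequence contradicting the definition of $d_\pm$. Conversely,
\eqref{eq:upper} implies $r\le d_-(R)$, and \eqref{eq:lower} implies $r\ge d_+(R)$. Note that
\eqref{eq:upper} is equivalent to
\begin{equation}\label{eq:upper2}
 \|P_\tau\pi(g)v\|\le Ce^{-r|\tau|}\|v\|\qquad\text{for } g\in B_R,\ v\in V_0 .
\end{equation}

\begin{lem}\label{lem:meas}
For $R'<R$, the map $\lambda\mapsto\pi(\lambda):=\int\pi(g)\,d\lambda(g)$ sends the Banach space of
$V_0$-valued measures on $B_{R'}$ continuously into $\Vm_R$.
\end{lem}

\begin{proof}
Let $\delta=R-R'$. The projection $P_0$ onto $V_0$ is given by a measure on $K$, so it preserves
$\Vm_\delta$. An approximate identity shows that $P_0\Vm_\delta$ is dense in $V_0$, hence equal to it.
For a basis $(v_i)$ of $V_0$, we can thus write $v_i=\sum_l\pi(f_{il})v_l$ with
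$f_{il}\in C^\infty_\delta(G)$. If $\lambda=\sum_i\lambda_iv_i$, then
$\pi(\lambda)=\sum_{i,l}\pi(\lambda_i*f_{il})v_l$, and $B_{R'}B_\delta\subseteq B_R$.
\end{proof}

\begin{prop}\label{prop:dual}
For $r>0$ and $0<R'<R$, we have the following implications:
\begin{enumerate}[\rm(a)]
\item $r\le d_-(R)\ \Rightarrow\ \Vm_R\subseteq V^\omega_r\ \Rightarrow\ r\le d_-(R')$.
\item $r>d_+(R')\ \Rightarrow\ V^\omega_r\subseteq\Vm_R\ \Rightarrow\ r>d_+(R)$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) For the first implication, integrate \eqref{eq:upper2} against a test function, with any
exponent smaller than $r$. For the second, Lemma~\ref{lem:meas} shows that the vectors $\pi(g)v$
with $g\in B_{R'}$ and $v$ in the unit ball of $V_0$ form a bounded subset of $\Vm_R$, hence of
$V^\omega_r$. This gives \eqref{eq:upper2} on $B_{R'}$ for every exponent smaller than $r$.

(b) Let $d_+(R')<r'<r$ and $u\in V^\omega_r$. By \eqref{eq:lower}, the linear functional
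$m_w\mapsto\la w,P_\tau u\ra$, $w\in V[\tau]$, has norm at most $Ce^{r'|\tau|}\|P_\tau u\|$ on a
subspace of $C(B_{R'},V_0^*)$. The Hahn--Banach Theorem provides a $V_0$-valued measure
$\lambda_\tau$ on $B_{R'}$, with the same bound, such that $P_\tau\pi(\lambda_\tau)=P_\tau u$. The
projection $P_\tau$ is given by a measure on $K$ of norm at most $(\dim\tau)^2$. After convolving
with it, we have
\[ \pi(\lambda_\tau)=P_\tau u\quad\text{ and }\quad
   \|\lambda_\tau\|\le C(\dim\tau)^2e^{r'|\tau|}\|P_\tau u\| .\]
So $\lambda=\sum_\tau\lambda_\tau$ converges, and $u=\pi(\lambda)\in\Vm_R$ by Lemma~\ref{lem:meas}.

Conversely, let $V^\omega_r\subseteq\Vm_R$. The quotient of the $L^1$-norm is a continuous seminorm
on $\Vm_R$. On $V^\omega_r$ it is therefore bounded by $Cp_{r'}$ for some $r'<r$. Each $w\in V[\tau]$
is thus of the form $\pi(f)$, with $f\in C^\infty_R(G)\otimes V_0$ and
$\|f\|_1\le2Ce^{r'|\tau|}\|w\|$. Now $\|w\|^2=\la w,\pi(f)\ra\le M_w(R)\|f\|_1$ gives
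\eqref{eq:lower} for $r'$. Hence $r>r'\ge d_+(R)$.
\end{proof}

\subsection{The exact rates}

\begin{thm}\label{thm:rates}
We have $d_+=\rho_{\mu_+}$ and $d_-=\rho_{\mu_-}$.
\end{thm}

\begin{proof}
{\bf $d_+\le\rho_{\mu_+}$:} Let $R,\varepsilon>0$. By \eqref{eq:old2}, there is a $T>R$ with
$V^\omega_\varepsilon\subseteq\Vm_T$, so that $d_+(T)<\varepsilon$ by Proposition~\ref{prop:dual}(b).
For every test sequence, Theorem~\ref{thm:mono}(a) now gives
\[\sigma(R)+\rho_{\mu_+}(R)\ge\sigma(T)+\rho_{\mu_+}(T)\ge-\varepsilon.\]

{\bf $d_+\ge\rho_{\mu_+}$:} With $\tau_j$ from Proposition~\ref{prop:types}(c), choose unit vectors
$w_j\in V[\tau_j]\cap V_j$ orthogonal to $V_{j-1}$. They are orthonormal, so admissibility forces
$|\tau_j|\to\infty$. This test sequence has order at least $\mu_+$, and Theorem~\ref{thm:mono}(b)
gives $\sigma\le-\rho_{\mu_+}$.

{\bf $d_-\ge\rho_{\mu_-}$:} This follows from Theorem~\ref{thm:mono}(b), since every test sequence
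has order at least $\mu_-$.

{\bf $d_-\le\rho_{\mu_-}$:} Write $\mu=\mu_-$, and suppose that $d_-(R)\ge\rho_\mu(R)+\mu\varepsilon$
for some $R,\varepsilon>0$. Theorem~\ref{thm:mono}(b) then implies
\begin{equation}\label{eq:toofast}
 d_-(t)\ge\rho_\mu(t)+\mu\varepsilon\qquad\text{for all } t\le R .
\end{equation}
Take $(h,E)$ and $v$ as in Proposition~\ref{prop:types}(b), say $hv=cv$. By \eqref{eq:ext}, the map
$(z,z')\mapsto U^v(zE+z'\bar E)$ is holomorphic near a closed bidisc of some radius
$\delta<\min(1,R/2\mu)$. Its Taylor coefficient at $z^p(z')^q$ has $h$-weight $c+p-q$. For $j\ge0$,
let $Q_j$ be the orthogonal projection onto the $(c+j)$-eigenspace of $h$. Then
\[ Q_jU^v(zE+z'\bar E)=z^jF_j(zz'),\]
where $F_j$ is holomorphic near $\{|s|\le\delta^2\}$ and satisfies
\[ \|F_j(s)\|\le C\delta^{-j}\quad\text{ and }\quad F_j(0)=E^jv/j! .\]

For $0<z\le\delta$, the element $z(E+\bar E)\in\fp$ has length $t=2\mu z\le R$. The range of $Q_j$
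involves only $K$-types with $\mu|\tau|\ge c+j$. Summing \eqref{eq:upper2} over these types and using
\eqref{eq:toofast}, we find
\[ \limsup_{j\to\infty}\frac1j\log\|z^jF_j(z^2)\|\le-\frac{d_-(t)}{\mu}
   \le\log\tanh z-\varepsilon\le\log z-\varepsilon .\]
So the subharmonic functions $j^{-1}\log\|F_j\|$ are uniformly bounded above on the disc
$|s|\le\delta^2$, and their upper limit is at most $-\varepsilon$ at each point of $(0,\delta^2]$. We
estimate their value at $0$ by harmonic measure on the disc slit along $[a,\delta^2]$. The harmonic
measure of the slit tends to $1$ as $a\to0$. Fatou's Lemma thus gives
\[ \limsup_{j\to\infty}\frac1j\log\frac{\|E^jv\|}{j!}\le-\varepsilon,\]
contradicting Lemma~\ref{lem:radius}.
\end{proof}

\begin{thm}[Sharp Paley--Wiener Theorem]\label{thm:main}
Let $V$ be an infinite-dimensional Harish-Chandra module for $G$, and let $r,R>0$. Then
\begin{enumerate}[\rm(a)]
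\item $\Vm_R\subseteq V^\omega_r$ if and only if\/ $\sinh(r/\mu_-)\sinh(R/\mu_-)\le1$.
\item $V^\omega_r\subseteq\Vm_R$ if and only if\/ $\sinh(r/\mu_+)\sinh(R/\mu_+)>1$.
\end{enumerate}
In both cases the inclusion is continuous.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:rates}, the two conditions mean $r\le d_-(R)$ and $r>d_+(R)$, and the functions
$d_\pm$ are continuous. Now apply Proposition~\ref{prop:dual} with $R'$ close to $R$.
\end{proof}

\begin{cor}\label{cor:equal}
If $\mu_-=\mu_+=\mu$, then
\[ V^\omega_r=\bigcap_{R'>R}\Vm_{R'}\qquad\text{whenever }\ \sinh(r/\mu)\sinh(R/\mu)=1.\]
If $\mu_-<\mu_+$, then this equality of spaces holds for no pair $(r,R)$.
\end{cor}

\begin{proof}
The first assertion follows from Theorem~\ref{thm:main} and $V^\omega_r=\bigcap_{r'<r}V^\omega_{r'}$.
Conversely, the equality implies $\rho_{\mu_+}(R)\le r\le\rho_{\mu_-}(R)$, and $\rho_\nu(R)$ is strictly
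increasing in $\nu$ by \eqref{eq:rho}.
\end{proof}

\section{Examples and the geometry of the crown}\label{sec:5}

Let $G=KAN$ be an Iwasawa decomposition with $\fn\ne\{0\}$, let $\Sigma$ be the restricted root system,
and let $M=Z_K(\fa)$. Let $h_0\in\fa\cap[\g,\g]$ be the element on which all simple roots take the
value $1$. We put
\[ \mu_{\min}:=\big(\max_{\alpha\in\Sigma}\|\alpha\|\big)^{-1}\quad\text{ and }\quad
   \mu_{\max}:=\|h_0\| .\]

\subsection{The constants in terms of roots}

\begin{prop}\label{prop:roots}
We always have $\mu_{\min}\le\mu_-\le\mu_+\le\mu_{\max}$. For a spherical principal series generated by
its $K$-fixed vector, $\mu_-=\mu_{\min}$ and $\mu_+=\mu_{\max}$.
\end{prop}

\begin{proof}
By the Kostant--Sekiguchi correspondence (\cite{Se87}), the values of $\mu$ on $\fp_\C$ are the lengths
of those dominant $h\in\fa$ for which $2h$ is the neutral element of an $\fsl_2$-triple in $\g$. Some root
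satisfies $\alpha(h)=1$, so that $\|h\|\ge\mu_{\min}$. Equality holds for the triple of a longest root.
The simple roots take values in $\{0,\frac12,1\}$ on $h$ (\cite[\S3.5]{CM93}), and the fundamental
coweights have non-negative scalar products. Hence $\|h\|\le\|h_0\|$, with equality for a principal triple.
Finally, for the principal series in question, $\cN(V)$ is the whole nilpotent cone of $\fp_\C$
(\cite{Ko69,KR71}).
\end{proof}

So the best bounds that are valid for all modules of $G$ are $r\le\rho_{\mu_{\min}}(R)$ for the geometric
inclusion and $r>\rho_{\mu_{\max}}(R)$ for the analytic inclusion. If $\g$ is simple, then $\fp_\C$ is
irreducible or a sum of two dual irreducible $\fk$-modules. In this case \eqref{eq:beta} shows that
$\mu_-=\mu_{\min}$ for every $V$.

\begin{ex}[Real rank one]
Let $\g$ be simple of real rank one, and let the indivisible roots have length $1$. For
$\g=\mathfrak{so}(1,n)$, we have $\mu_\pm=1$ for every $V$, and Corollary~\ref{cor:equal} applies with
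$\sinh r\sinh R=1$. If there are roots of length $2$, then $\mu_-=\frac12$ and $\mu_+\in\{\frac12,1\}$. For
the spherical principal series in Proposition~\ref{prop:roots}, the two thresholds are
$\frac12\log\coth R$ and $\log\coth(R/2)$.
\end{ex}

\begin{ex}
For $G={\rm SL}_n(\R)$ and $\kappa(x,y)={\rm tr}(xy)$, a nilpotent element with Jordan blocks of sizes $n_i$
satisfies $\mu(\xi)^2=\frac1{12}\sum_i(n_i^3-n_i)$. Hence $\mu_-^2=\frac12$, and $\mu_+^2$ lies between
$\frac12$ and $\frac1{12}(n^3-n)$. Corollary~\ref{cor:equal} gives an equality of the two filtrations precisely
when $\cN(V)$ consists of matrices of rank at most one.
\end{ex}

\subsection{Moving a ball within the crown}

Let $z_0$ be the base point of $G_\C/K_\C$. The crown $\Xi$ of $G/K$ (\cite{AG90}) is the connected component
of $z_0$ in $\bigcap_{k\in K}kN_\C A_\C.z_0$ (see \cite[\S1.1]{GKKS22}). In \cite[\S3]{GKKS22} the authors ask
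for the largest $r$ with $K_\C(r)B_R.z_0\subseteq\Xi$. They treat $\mathfrak{so}(1,n)$ and $\mathfrak{su}(1,1)$ in
their Appendix~A.

\begin{cor}
We have $K_\C(r)B_R.z_0\subseteq\Xi$ if and only if $r\le\rho_{\mu_{\min}}(R)$.
\end{cor}

\begin{proof}
If the inclusion holds, then $\Vm_R\subseteq V^\omega_r$ for every $V$ by \cite[Prop.~1.1(i)]{GKKS22}. So the
bound on $r$ follows from Theorem~\ref{thm:main}(a) and Proposition~\ref{prop:roots}.

For the converse, let $(x_i)$ be a basis of $\fn$, and consider the holomorphic function
\[ \psi(g):=\det\big(\kappa(\theta\Ad(g)x_i,\Ad(g)x_j)\big)_{i,j}\qquad\text{on } G_\C .\]
If $\psi(g)\neq0$, then the $\kappa$-isotropic subspace $\Ad(g)\fn_\C$ meets $\fp_\C$ trivially. Taking orthogonal
complements, we get $\fk_\C+\Ad(g)(\fm+\fa+\fn)_\C=\g_\C$. So $g$ lies in the unique open double coset, which is
$K_\C A_\C N_\C$.

On $G$, we have $\psi(kgman)=\det(\Ad(a)|_\fn)^2\psi(g)\neq0$. Thus $v:=1/\psi$ is the $K$-fixed vector of a spherical
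principal series $V$. Let $g\in B_R$ and $r\le\rho_{\mu_{\min}}(R)$. By Lemma~\ref{lem:meas}, $\pi(g)v\in\Vm_{R'}$ for
every $R'>R$, so that $\pi(g)v\in V^\omega_r$ by Theorem~\ref{thm:main}(a). Evaluating its orbit map at the identity,
we see that $k\mapsto1/\psi((kg)^{-1})$ extends holomorphically to $K_\C(r)$. Hence $\psi((kg)^{-1})$ has no zeros
there. Therefore $K_\C(r)B_R.z_0\subseteq N_\C A_\C.z_0$. This set is connected and $K$-invariant and contains $z_0$,
so it lies in $\Xi$.
\end{proof}

\section{Perspectives and open problems}\label{sec:6}

\begin{prob}
For $\mu_-<\mu_+$, Corollary~\ref{cor:equal} shows that round tubes in $K_\C$ cannot describe the spaces
$\bigcap_{R'>R}\Vm_{R'}$. Is there a microlocal description, with a rate of decay that depends on a point of the
wave front cone of $V$?
\end{prob}

\begin{prob}
Our estimates ignore subexponential factors in $|\tau|$. For $\mu_-=\mu_+$, can $\Vm_R$ itself be characterized by
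the boundary regularity of orbit maps on the critical tube, in analogy with the tempered vectors of \cite{BN25}?
\end{prob}

\end{document}
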